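\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{intthm}{Theorem}
\renewcommand{\theintthm}{\Alph{intthm}}
\theoremstyle{definition}
\newtheorem{defi}[lemma]{Definition}
\newtheorem{rema}[lemma]{Remark}

\newcommand{\mcD}{\mathcal{D}}
\newcommand{\mcF}{\mathcal{F}}
\newcommand{\mcL}{\mathcal{L}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mbF}{\mathbb{F}}
\newcommand{\mbP}{\mathbb{P}}
\newcommand{\mbZ}{\mathbb{Z}}
\newcommand{\msP}{\mathscr{P}}
\newcommand{\msR}{\mathscr{R}}
\newcommand{\msX}{\mathscr{X}}
\newcommand{\mr}{\mathrm}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\Dual}{\mathsf{D}}
\newcommand{\BB}{\blacktriangledown}
\newcommand{\isom}{\stackrel{\sim}{\rightarrow}}
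\newcommand{\dd}[1]{\partial_{\langle #1 \rangle}}
\newcommand{\nn}[1]{\nabla_{\langle #1 \rangle}}

\begin{document}

\title[Solution spaces and dormant opers of higher level]{Solution spaces and \\ dormant opers of higher level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the three main theorems of Y. Wakabayashi's paper on differential modules and dormant opers of higher level. The existence of a cyclic vector is reduced to the nonvanishing of one polynomial, and the hypothesis on the field of constants is removed. We then identify a dormant $\mr{PGL}_n$-oper of level $N$ with its space of solutions, an $n$-dimensional subspace of the function field over the subfield of $p^N$-th powers. The duality between ranks $n$ and $p^N-n$ becomes passage to the orthogonal complement. On the $3$-pointed projective line, the tamely ramified covering attached to a dormant $\mr{PGL}_2$-oper is the ratio of two polynomial solutions of least degree.
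\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\subsection{}
In characteristic $p>0$, the rings of differential operators of finite level, due to P. Berthelot \cite{Ber} and, in the logarithmic case, C. Montagnon \cite{Mon}, lead to higher-level versions of differential modules and of opers. Y. Wakabayashi proved three theorems about these objects in \cite{Wak2}. The purpose of the present paper is to prove all three by elementary arguments. From \cite{Wak2} we take only definitions; its numbering is that of the first arXiv version.

The first theorem concerns cyclic vectors. In \cite[Theorem 1.5.5]{Wak2} it is also assumed that the field of constants has at least $n$ nonzero elements. This turns out to be automatic.

\begin{intthm}[cf. Theorem \ref{T1}] \label{TA}
Let $\msR = (R, \dd{\bullet})$ be an $m$-differential field over $\mbF_p$, and let $n$ be a positive integer such that $\mcD^{(m)}_{\msR, <n} \to \mr{End}_{\mbF_p}(R)$ is injective. Then every $\mcD_\msR^{(m)}$-module of rank $n$ has an $m$-cyclic vector.
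\end{intthm}

\subsection{}
Let $\msX = (X, \{\sigma_i\}_{i=1}^r)$, $r \geq 0$, be a pointed smooth connected curve, not necessarily proper, over an algebraically closed field $k$ of characteristic $p$. Fix $N>0$. We write $\Op_{n, \msX}$ for the set of dormant $\mr{PGL}_n$-opers of level $N$ on $\msX$, and $\Op_{n, \msX, \vec{\rho}}$ for the subset of those with radii $\vec{\rho} = (\rho_i)_{i=1}^r$. (For $n>p$, the definition needs some care; cf. Remark \ref{Rdef}.) The radius at a marked point is an $n$-element subset of $\mbZ/p^N\mbZ$, taken up to translation. For a subset $\delta \subseteq \mbZ/p^N\mbZ$, put
\begin{align} \label{Ecomp}
\delta^\BB := \{ d \in \mbZ/p^N\mbZ \mid -d \notin \delta \}.
\end{align}
This operation takes translates to translates, so it applies to radii.

The second theorem is \cite[Theorem 5.3.1 and Corollary 5.3.2, (ii)]{Wak2}. For $N=1$ it goes back to \cite{Wak1} and, as regards rank $p-1$, to Y. Hoshi \cite{Hos1}.

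\begin{intthm}[cf. Theorem \ref{T2}] \label{TB}
For $0<n<p^N$, there are canonical bijections
\[
\Dual_{n} : \Op_{n, \msX} \isom \Op_{p^N-n, \msX}
\]
such that $\Dual_{p^N-n} \circ \Dual_n = \mr{id}$ and $\Dual_n (\Op_{n, \msX, \vec{\rho}}) = \Op_{p^N-n, \msX, \vec{\rho}^{\,\BB}}$. In particular, $\Op_{p^N-1, \msX}$ has exactly one element.
\end{intthm}

For the third theorem, let $\msP$ be the projective line $\mbP$ marked at $0, 1, \infty$. The statement involves division by $2$, so $p$ is odd here (cf. Remark \ref{Rtwo}). Consider finite, separable, tamely ramified morphisms $\phi : \mbP \to \mbP$ which are \'etale outside $\{0,1,\infty\}$ and whose ramification indices $\lambda_0, \lambda_1, \lambda_\infty \geq 1$ at these points satisfy $\lambda_0 + \lambda_1 + \lambda_\infty < 2p^N$. Let $\Cov_+$ be the set of such morphisms modulo automorphisms of the target, and let $\Cov \subseteq \Cov_+$ be the subset where all three indices are odd. The following is \cite[Theorem 6.4.3]{Wak2}, which extends a result of S. Mochizuki for $N=1$ (cf. \cite[Introduction, Theorem 1.3]{Mzk}).

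\begin{intthm}[cf. Theorem \ref{T3} for the full statement] \label{TC}
There is a canonical $4$-to-$1$ surjection $\Upsilon : \Cov_+ \to \Op_{2, \msP}$ which restricts to a bijection
\[
\Cov \isom \Op_{2, \msP}.
\]
The radius of $\Upsilon(\phi)$ at $x \in \{0,1,\infty\}$ is the class of $\{ \lambda_x/2, -\lambda_x/2 \}$. In particular, $\Op_{2, \msP}$ is finite.
\end{intthm}

\subsection{}
Let us compare the proofs with the earlier ones. In \cite{Wak2}, Theorem \ref{TA} is proved, following \cite{ChKo}, by repeatedly improving a vector through a computation in exterior powers. Theorem \ref{TB} rests on an auxiliary oper of rank $p^N$, a duality for modules with a cyclic vector, and a formal decomposition theorem at the marked points. Theorem \ref{TC} uses square roots of dormant line bundles, the splitting type of the bundle of horizontal sections, and a rigidity theorem for opers which is deduced from Mochizuki's theorem in level $1$. The theory is developed further, by means of liftings to characteristic $p^N$, in \cite{Wak3}.

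None of these tools is needed below. We obtain the cyclic vector in one step. Theorems \ref{TB} and \ref{TC} both come from a description of dormant opers by subspaces of the function field (Proposition \ref{Pdict}), whose proof requires a single local computation (Lemma \ref{Llocal}). Besides the standard local bases of the rings of differential operators, we use only the structure of modules over a matrix algebra, Nakayama's lemma, and the Riemann-Hurwitz formula.

Several of the ideas have precedents. Finding a cyclic vector as a point where a polynomial does not vanish is classical (cf. \cite{Cop}, \cite{ChKo}). The closest precedent of Proposition \ref{Pdict} is Hoshi's correspondence between pseudo-coordinates and Frobenius-indigenous structures \cite{Hos2}, which is essentially the case $n=2$, $r=0$. Orders of vanishing and determinants of binomial coefficients are used as in the theory of Weierstrass points of K.-O. St\"ohr and J. F. Voloch \cite{StVo}. The pairing in \S\,\ref{S3} is the generic fiber of the usual duality for the Frobenius morphism. Finally, Lemma \ref{Lrigid} is known (cf. \cite{Oss}, \cite[Lemma 2.1]{LiOs}), and the last step of Proposition \ref{Pexist} is akin to B. Osserman's comparison of separable and inseparable linear series in \cite{Oss}.

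\section{Cyclic vectors of higher level} \label{S1}

This section proves Theorem \ref{TA}. It is independent of the remaining sections.

\subsection{Differential modules of higher level}
Let $m \geq 0$, and let $\msR = (R, \dd{\bullet})$ be an $m$-differential field over $\mbF_p$ (cf. \cite[\S\S\,1.2--1.3]{Wak2}). We list the parts of the formalism that will be used. The field $R$ carries additive operators $\dd{j}$ ($j \geq 0$) with $\dd{0} = \mr{id}$. For $j>0$, the operator $\dd{j}$ is a product of operators $\dd{p^i}$ ($0 \leq i \leq m$), up to a factor in $\mbF_p^\times$. The symbols $\dd{j}$ with $j<n$ form a basis of the left $R$-module $\mcD_{\msR, <n}^{(m)}$. On a $\mcD_\msR^{(m)}$-module $(E, \nabla)$, for instance on $R$ itself, $\dd{j}$ acts by an additive operator $\nn{j}$ such that $\nn{0} = \mr{id}$ and
\begin{align} \label{ELeib}
\nn{j}(av) = \sum_{i=0}^j \begin{Bmatrix} j \\ i \end{Bmatrix} \dd{i}(a) \, \nn{j-i}(v),
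\qquad
\begin{Bmatrix} j \\ i \end{Bmatrix} := \frac{\lfloor j/p^m \rfloor !}{\lfloor i/p^m \rfloor ! \, \lfloor (j-i)/p^m \rfloor !},
\end{align}
for $a \in R$ and $v \in E$. The field of constants $C := \bigcap_{j=1}^{p^m} \mr{Ker}(\dd{j})$ is killed by every $\dd{j}$ with $j>0$. Hence each $\nn{j}$ is $C$-linear.

If $E$ has rank $n$, an {\bf $m$-cyclic vector} is an element $v \in E$ such that $\nn{0}(v), \dots, \nn{n-1}(v)$ is a basis of $E$.

\subsection{Existence of an $m$-cyclic vector}
The hypothesis of Theorem \ref{TA} is equivalent to that of the following statement.

\begin{thm}[cf. Theorem \ref{TA}] \label{T1}
Suppose that the maps $\dd{0}, \dots, \dd{n-1} : R \to R$ are linearly independent over $R$. Then every $\mcD_\msR^{(m)}$-module $(E, \nabla)$ of rank $n$ has an $m$-cyclic vector.
\end{thm}

\begin{proof}
We may assume $n \geq 2$. Then $\dd{1}$ is a nonzero derivation, so $R$ is infinite. By (\ref{ELeib}), the map $a \mapsto \sum_{j \leq p^m} \dd{j}(a) T^j$ is a ring homomorphism $R \to R[T]/(T^{p^m+1})$. Hence $C$ contains all $p^{m+1}$-th powers, and $C$ is infinite.

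We claim that the image of the $C$-linear map
\[
J : E \to E^{n}, \qquad v \mapsto (\nn{0}(v), \dots, \nn{n-1}(v)),
\]
spans $E^n$ over $R$. If not, there are $l<n$ and $R$-linear forms $\varphi_0, \dots, \varphi_l$ on $E$ with $\varphi_l \neq 0$ and $\sum_{j \leq l} \varphi_j (\nn{j}(v)) = 0$ for all $v$. Choose $w \in E$ with $\varphi_l(w) \neq 0$ and substitute $v = aw$. By (\ref{ELeib}), we get $\sum_{i \leq l} b_i \dd{i}(a) = 0$ for all $a \in R$, where the $b_i \in R$ do not depend on $a$ and $b_l = \varphi_l(w) \neq 0$. This contradicts the hypothesis.

Choose $v_1, \dots, v_{n^2} \in E$ such that the $J(v_i)$ form a basis of $E^n$, and identify $E^n$ with the space of $n \times n$ matrices over $R$. The polynomial $\det ( \sum_i T_i J(v_i) ) \in R[T_1, \dots, T_{n^2}]$ is nonzero. Since $C$ is infinite, it is nonzero at some $(c_i) \in C^{n^2}$. Then $v := \sum_i c_i v_i$ satisfies $\det J(v) \neq 0$, so $v$ is an $m$-cyclic vector.
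\end{proof}

\begin{rema}
Let $R$ be $k(t)$ or $k(\!(t)\!)$ for a perfect field $k$, with $\dd{j}(t^a) = \lfloor j/p^m \rfloor ! \binom{a}{j} t^{a-j}$. Then the hypothesis holds for $n \leq p^{m+1}$, because the matrix $(\dd{j}(t^a))_{0 \leq a, j<n}$ is triangular with nonzero diagonal.
\end{rema}

\section{Dormant opers and their solution spaces} \label{S2}

In this section, we describe dormant opers by subspaces of the function field. From now on, $\msX$ and $N$ are as in the Introduction, and we set
\[
q := p^N, \qquad K := k(X), \qquad C := \{ a^q \mid a \in K \}.
\]
By a point of $X$ we mean a closed point. If $t$ is a local parameter at a point $x$, then $1, t, \dots, t^{q-1}$ is a basis of $K$ over $C$. The nonzero terms of a sum $\sum_{a=0}^{q-1} c_a t^a$ with $c_a \in C$ have distinct orders modulo $q$, so
\begin{align} \label{Eord}
\ord_x \Bigl( \sum_{a=0}^{q-1} c_a t^a \Bigr) = \min_a \, \ord_x (c_a t^a).
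\end{align}

\subsection{Dormant opers of level $N$}
Let $\mcD$ be the sheaf of differential operators of level $N-1$ on $X$, logarithmic at the marked points. Let $\mcD_{<l}$ be the subsheaf of operators of order $<l$, and let a subscript $K$ denote the generic stalk. We use the following standard description, for $x$ and $t$ as above (cf. \cite[\S\,2.2]{Ber}, \cite[\S\,2.3]{Mon}).
\begin{itemize}
\item[(D1)]
$\mcD_K$ has a left $K$-basis $\{ \dd{j} \}_{j \geq 0}$. Put $\theta_j := \dd{j}$ if $x$ is unmarked and $\theta_j := t^j \dd{j}$ if $x$ is marked. Then $\{ \theta_j \}_{j<l}$ is a left $\mcO_{X,x}$-basis of $\mcD_{<l, x}$.
\item[(D2)]
For $j \geq q$, the operator $\dd{j}$ acts on $K$ as zero. For $j<q$, it acts, up to the factor $\lfloor j/p^{N-1} \rfloor ! \in \mbF_p^\times$, as the $C$-linear map $\partial^{[j]} : t^a \mapsto \binom{a}{j} t^{a-j}$.
\item[(D3)]
$\dd{j} \dd{q} \in \mbF_p^\times \cdot \dd{j+q}$ for all $j \geq 0$.
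\end{itemize}
A vector bundle $\mcF$ with a left $\mcD$-action is {\bf dormant} if its $p^N$-curvature, given locally by the action of $\theta_q$, vanishes. Equivalently, $\dd{q}$ kills $\mcF_K$.

The next lemma is Cartier descent at the generic point.

\begin{lemma} \label{Lgeneric}
If $\mcF$ is a dormant vector bundle of rank $n$, then there is an isomorphism of $\mcD_K$-modules $\mcF_K \cong K^n$, unique up to $\mr{GL}_n(C)$.
\end{lemma}

\begin{proof}
The matrix $(\partial^{[j]}(t^a))_{0 \leq a, j<q}$ is unitriangular, so the $\partial^{[j]}$ with $j<q$ form a $K$-basis of $\mr{End}_C(K)$. Thus $\mcD_K \to \mr{End}_C(K)$ is surjective, and its kernel is spanned by the $\dd{j}$ with $j \geq q$. By (D3), this kernel kills $\mcF_K$. Therefore $\mcF_K$ is a module over the matrix algebra $\mr{End}_C(K)$. Such a module is a direct sum of copies of the simple module $K$, whose endomorphism ring is $C$.
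\end{proof}

\begin{defi}[cf. {\cite[\S\S\,3.3, 4.2, 4.3]{Wak2}}] \label{Doper}
\leavevmode
\begin{itemize}
\item[(i)]
A {\bf dormant $\mr{GL}_n$-oper of level $N$} is a pair $(\mcF, \mcL)$ of a dormant vector bundle $\mcF$ and a line subbundle $\mcL$ such that the action map $\mcD_{<n} \otimes \mcL \to \mcF$ is an isomorphism. Its flag is given by $\mcF^j := \mcD_{<n-j} \cdot \mcL$.
\item[(ii)]
A {\bf dormant $\mr{PGL}_n$-oper of level $N$} is a class of such pairs modulo isomorphism and tensor product with dormant line bundles.
\item[(iii)]
The {\bf exponent} of $\mcF$ at a marked point $x$ is the multiset $[e_1, \dots, e_n]$ in $\mbZ/q\mbZ$ such that the completion of $\mcF_x$ is isomorphic to $\bigoplus_i t^{-e_i} k[\![t]\!]$ with its natural $\mcD$-action. The {\bf radius} at $x$ is the exponent modulo translation.
\end{itemize}
\end{defi}

For opers, Lemma \ref{Llocal} will exhibit the decomposition in (iii), with distinct $e_i$. The exponent is unique because the joint eigenvalues $\bigl( \binom{-e_i}{j} \bigr)_{j<q}$ of the operators $t^j \partial^{[j]}$ on $\mcF_x / t \mcF_x$ determine the $e_i$ modulo $q$.

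\begin{rema} \label{Rdef}
Condition (i) says that local generators of $\mcL$ are $(N-1)$-cyclic vectors. This is the form in which opers enter the duality theorem in \cite[Proposition 4.2.3 and \S\,5.1]{Wak2}. On the other hand, \cite[Definition 4.2.1]{Wak2} is worded in terms of the underlying connection, which amounts to replacing $\theta_j$ by $\theta_1^j$. The two conditions agree for $n \leq p$. For $n>p$, no dormant bundle satisfies the latter, since $\dd{1}^p$ kills $K^n$. With that wording, $\Op_{q-1, \msX}$ would be empty for $N \geq 2$. Thus Theorem \ref{TB} has to be read with Definition \ref{Doper}.
\end{rema}

\subsection{Admissible subspaces of the function field}
Fix $n$ with $0<n<q$. For an $n$-dimensional $C$-subspace $V \subseteq K$ and a point $x$, we put
\[
\delta_x(V) := \{ \ord_x(f) \bmod q \mid 0 \neq f \in V \} \subseteq \mbZ/q\mbZ.
\]

\begin{lemma} \label{Lorders}
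The set $\delta_x(V)$ has exactly $n$ elements. If $0 \leq d_1< \dots <d_n<q$ represent them, then $V$ has a basis $g_1, \dots, g_n$ with $\ord_x(g_i) = d_i$.
\end{lemma}

\begin{proof}
Elements with distinct orders modulo $q$ are linearly independent over $C$, so $\sharp \delta_x(V) \leq n$. By (\ref{Eord}), $V$ has zero intersection with the span of the $t^a$ with $a \notin \delta_x(V)$. Hence $n + (q - \sharp \delta_x(V)) \leq q$, which is the opposite inequality. To get the basis, choose an element of $V$ for each residue class and multiply it by a suitable power of $t^q$.
\end{proof}

Write $I_n := \{0, \dots, n-1\} \subseteq \mbZ/q\mbZ$. An $n$-element subset $\delta \subseteq \mbZ/q\mbZ$ is called an {\bf interval} if it is a translate of $I_n$. It is called {\bf regular} if the matrix $\bigl( \binom{d}{j} \bigr)_{d \in \delta, \, 0 \leq j<n}$ is invertible over $\mbF_p$. To interpret the latter condition, consider the ring
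\[
A := \mbF_p[z]/(z^q-1) = \mbF_p[u]/(u^q), \qquad z = 1+u,
\]
and let $A_\delta$ be the span of $\{ z^d \}_{d \in \delta}$. Since $z^d = \sum_j \binom{d}{j} u^j$, we have
\begin{align} \label{Ereg}
\delta \text{ is regular} \iff A = A_\delta \oplus u^n A.
\end{align}
Multiplication by $z$ shows that a translate of a regular set is regular.

\begin{defi}
An $n$-dimensional $C$-subspace $V \subseteq K$ is {\bf admissible} if $\delta_x(V)$ is an interval for every unmarked point $x$ and is regular for every marked point $x$.
\end{defi}

For $h \in K^\times$, we have $\delta_x(hV) = \delta_x(V) + \ord_x(h)$. Hence admissibility depends only on the class $[V]$ of $V$ modulo multiplication by $K^\times$.

\subsection{Correspondence between dormant opers and admissible subspaces}
Let $V \subseteq K$ be any $n$-dimensional $C$-subspace, and regard a basis $\mathbf{f} = (f_1, \dots, f_n)$ of $V$ as a vector in $K^n$. For a divisor $B = \sum_x b_x \cdot x$ on $X$, we define subsheaves of the constant sheaf $K^n$ by
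\[
\mcL_B := \mcO_X(-B) \cdot \mathbf{f}, \qquad \mcF_B := \mcD \cdot \mcL_B = \mcD_{<q} \cdot \mcL_B.
\]
The sheaf $\mcF_B$ is coherent and torsion-free, so by (D2) it is a dormant vector bundle.

\begin{lemma} \label{Llocal}
Let $x$ be a point, and put $\delta := \delta_x(V) + b_x$.
\begin{itemize}
\item[(i)]
If $x$ is unmarked, then $\mcD_{<n} \otimes \mcL_B \to \mcF_B$ is an isomorphism at $x$ if and only if $\delta = I_n$.
\item[(ii)]
If $x$ is marked, then this map is an isomorphism at $x$ if and only if $\delta$ is regular. The exponent of $\mcF_B$ at $x$ is $-\delta$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $\mcO := \mcO_{X,x}$. The stalk $\mcL_{B,x}$ is generated by $\mathbf{g} = (g_1, \dots, g_n) := t^{b_x} \mathbf{f}$, which is a basis of $t^{b_x} V$. The group $\mr{GL}_n(C)$ acts on $K^n$ by $\mcD_K$-linear automorphisms. So, by Lemma \ref{Lorders}, we may assume that $\ord_x(g_i) = d_i$, where $0 \leq d_1< \dots <d_n<q$ represent $\delta$. Expand $g_i = \sum_{a<q} c_{ia} t^a$ with $c_{ia} \in C$. By (\ref{Eord}), all $c_{ia}$ lie in $\mcO$, and
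\[
\partial^{[j]}(g_i) \equiv c_{ij} \pmod{t \mcO}, \qquad
t^j \partial^{[j]}(g_i) \equiv \binom{d_i}{j} g_i \pmod{t g_i \mcO}
\]
for $0 \leq j<q$. Define a lattice $\Lambda \subseteq K^n$ and an $n \times q$ matrix $(m_{ij})$ over $k$ by
\begin{align*}
\Lambda &:= \mcO^n, & m_{ij} &:= c_{ij}(x) && \text{in case (i)}, \\
\Lambda &:= g_1 \mcO \oplus \dots \oplus g_n \mcO, & m_{ij} &:= \tbinom{d_i}{j} && \text{in case (ii)}.
\end{align*}
In both cases $\theta_j \mathbf{g}$ lies in $\Lambda$, and its image in $\Lambda/t\Lambda = k^n$ is the column of index $j$ of this matrix, up to a factor in $\mbF_p^\times$.

We have $m_{i, d_i} \neq 0$. Moreover, $m_{ij} = 0$ for $j<d_i$ in case (i), and for $j>d_i$ in case (ii). Thus the columns of indices $d_1, \dots, d_n$ form an invertible triangular matrix, and Nakayama's lemma gives
\[
\mcF_{B,x} = \sum_{j<q} \mcO \cdot \theta_j \mathbf{g} = \Lambda.
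\]
Consequently, the map in question is an isomorphism at $x$ if and only if the columns of indices $0, \dots, n-1$ are linearly independent.

In case (i), these columns are independent if $\delta = I_n$. If $\delta \neq I_n$, then $d_n \geq n$, and they all have last entry zero. In case (ii), their independence is the definition of regularity, and the exponent is read off from $\Lambda = \bigoplus_i t^{d_i} \mcO$.
\end{proof}

\begin{lemma} \label{Lalmost}
If $V$ is admissible, then $\delta_x(V) = I_n$ for all but finitely many $x$.
\end{lemma}

\begin{proof}
Choose an unmarked point $y$ and an integer $b$ with $\delta_y(V) + b = I_n$, and let $B := b \cdot y$. By Lemma \ref{Llocal}, (i), the map $\mcD_{<n} \otimes \mcL_B \to \mcF_B$ is an isomorphism at $y$, hence on a nonempty open set. Now apply the same lemma to the unmarked points $x \neq y$ of this set.
\end{proof}

Let $(\mcF, \mcL)$ be a dormant $\mr{GL}_n$-oper of level $N$. Identify $\mcF_K$ with $K^n$ by Lemma \ref{Lgeneric}, and choose a generator $\mathbf{f} = (f_1, \dots, f_n)$ of $\mcL_K$. A $C$-linear relation among the $f_i$ would hold for every vector in $\mcD_K \mathbf{f} = K^n$. Hence
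\[
V := C f_1 + \dots + C f_n
\]
has dimension $n$. We call $V$ a {\bf solution space} of $(\mcF, \mcL)$. Changing the identification $\mcF_K = K^n$ does not change $V$, and changing the generator multiplies $V$ by an element of $K^\times$. So the class $[V]$ is well defined.

\begin{prop} \label{Pdict}
The assignment $(\mcF, \mcL) \mapsto [V]$ induces a bijection
\[
\Op_{n, \msX} \isom \{ \text{admissible $n$-dimensional $C$-subspaces of $K$} \} / K^\times.
\]
The radius of an oper at a marked point $x$ is the translation class of $-\delta_x(V)$.
\end{prop}

\begin{proof}
In the above notation, $\mcL = \mcL_B$ for a unique divisor $B$, and then $\mcF = \mcD \cdot \mcL = \mcF_B$. By Lemma \ref{Llocal}, $V$ is admissible and the radii are as stated.

The case $n=1$, $\mathbf{f} = 1$ shows that the dormant line bundles are, up to isomorphism, exactly the subsheaves $\mcO_X(-B') \subseteq K$ such that $q$ divides the multiplicity of $B'$ at every unmarked point. Tensoring the oper $(\mcF_B, \mcL_B)$ with such a bundle gives an oper inside $K \otimes_K K^n = K^n$ with line subbundle $\mcL_{B+B'}$, that is, $(\mcF_{B+B'}, \mcL_{B+B'})$. Hence the map is well defined on $\Op_{n, \msX}$.

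Suppose that two opers give the same class $[V]$. After rescaling a generator and applying an element of $\mr{GL}_n(C)$, they are $(\mcF_{B_1}, \mcL_{B_1})$ and $(\mcF_{B_2}, \mcL_{B_2})$ for the same vector $\mathbf{f}$. Since $0<n<q$, no nonzero translation of $\mbZ/q\mbZ$ preserves $I_n$. So Lemma \ref{Llocal}, (i), shows that $q$ divides the multiplicity of $B_2 - B_1$ at every unmarked point. The two opers therefore differ by a dormant line bundle, which proves injectivity.

Finally, let $V$ be admissible. By Lemma \ref{Lalmost}, there is a divisor $B$ with $\delta_x(V) + b_x = I_n$ for every unmarked $x$. By Lemma \ref{Llocal}, $(\mcF_B, \mcL_B)$ is a dormant oper with solution space $V$. This proves surjectivity.
\end{proof}

\section{Duality of dormant $\mr{PGL}_n$-opers} \label{S3}

In this section, we prove Theorem \ref{TB} by showing that the orthogonal complement of an admissible subspace is admissible.

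\subsection{Orthogonal complements}
Choose a nonzero $C$-linear form $\tau : K \to C$. Since $K$ is a field, the symmetric pairing $(f, g) \mapsto \tau(fg)$ is nondegenerate. For an $n$-dimensional subspace $V \subseteq K$, let $V^\perp$ be its orthogonal complement. Then $\dim_C V^\perp = q-n$ and $V^{\perp\perp} = V$.

For $h \in K^\times$, we have $(hV)^\perp = h^{-1} V^\perp$. By nondegeneracy, any other nonzero linear form is $f \mapsto \tau(hf)$ for some $h \in K^\times$, and using it replaces $V^\perp$ by $h^{-1} V^\perp$. Therefore $[V^\perp]$ depends only on $[V]$, and not on $\tau$.

\begin{lemma} \label{Lperp}
\leavevmode
\begin{itemize}
\item[(i)]
For every point $x$, the set $\delta_x(V^\perp)$ is a translate of $\delta_x(V)^\BB$ (cf. (\ref{Ecomp})).
\item[(ii)]
If an $n$-element subset $\delta \subseteq \mbZ/q\mbZ$ is an interval (resp., regular), then so is $\delta^\BB$.
\end{itemize}
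\end{lemma}

\begin{proof}
Assertion (i) does not depend on $\tau$. So we may take $\tau(\sum_{a<q} c_a t^a) := c_0$, where $t$ is a local parameter at $x$. By (\ref{Eord}), $\tau$ is nonzero on every element whose order is divisible by $q$. Hence $\ord_x(f) + \ord_x(g) \not\equiv 0 \pmod q$ for all nonzero $f \in V$ and $g \in V^\perp$. This says that $\delta_x(V^\perp) \subseteq \delta_x(V)^\BB$, and both sets have $q-n$ elements by Lemma \ref{Lorders}.

Assertion (ii) is clear for intervals. For regular sets, equip $A$ with the nondegenerate pairing that sends $(a, b)$ to the coefficient of $z^0$ in $ab$. The orthogonal complement of $A_\delta$ is $A_{\delta^\BB}$. That of $u^n A$ contains $u^{q-n} A$, and equals it for dimension reasons. Thus $A = A_\delta \oplus u^n A$ implies $A = A_{\delta^\BB} \oplus u^{q-n} A$, and we conclude by (\ref{Ereg}).
\end{proof}

\subsection{The duality theorem}
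From now on, we identify dormant $\mr{PGL}_n$-opers with classes of admissible subspaces by Proposition \ref{Pdict}.

\begin{thm}[cf. Theorem \ref{TB}] \label{T2}
For $0<n<q$, the assignment $[V] \mapsto [V^\perp]$ defines a bijection $\Dual_n : \Op_{n, \msX} \isom \Op_{q-n, \msX}$ with inverse $\Dual_{q-n}$. It maps $\Op_{n, \msX, \vec{\rho}}$ onto $\Op_{q-n, \msX, \vec{\rho}^{\,\BB}}$. The set $\Op_{q-1, \msX}$ has exactly one element, and its radius at each marked point is the class of $\{1, \dots, q-1\}$.
\end{thm}

\begin{proof}
If $V$ is admissible, then so is $V^\perp$ by Lemma \ref{Lperp}. The equality $V^{\perp\perp} = V$ shows that $\Dual_n$ and $\Dual_{q-n}$ are mutually inverse. The assertion on radii follows from Lemma \ref{Lperp}, (i), because $(-\delta)^\BB = -(\delta^\BB)$ and $\delta^{\BB\BB} = \delta$. Finally, the $1$-dimensional subspaces of $K$ form the single class $[C]$, which is admissible because $\delta_x(C) = \{0\}$ for all $x$. Applying $\Dual_1$ gives the last assertion.
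\end{proof}

\begin{rema}
The map $\Dual_n$ agrees with the one in \cite[\S\,5.2]{Wak2}. At the generic point, that construction takes the dual of the kernel of $\mr{End}_C(K) \to K^n$, $\alpha \mapsto (\alpha(f_i))_i$, with the line spanned by the linear form ``coefficient of $\partial^{[q-1]}$''. Take $\tau := \partial^{[q-1]}$, and let $g_1, \dots, g_{q-n}$ be a basis of $V^\perp$. The operators $f \mapsto \tau(g_i f)$ take values in $C$ and form a horizontal basis of the kernel. Their coefficients of $\partial^{[q-1]}$ are the $g_i$. So the resulting oper has solution space $V^\perp$.
\end{rema}

\section{Tamely ramified coverings and dormant $\mr{PGL}_2$-opers} \label{S4}

This section proves Theorem \ref{TC}. We assume that $p$ is odd and $\msX = \msP$. The letter $t$ now denotes the standard coordinate, so that $K = k(t)$ and $C = k(t^q)$.

A $2$-element subset $\{a, a+e\} \subseteq \mbZ/q\mbZ$ is an interval if and only if $e = \pm 1$, and is regular if and only if $p \nmid e$. Both it and its negative are translates of $\{e/2, -e/2\}$.

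\subsection{The oper attached to a covering}
Let $\phi : \mbP \to \mbP$ be a separable, tamely ramified morphism of degree $d$ which is \'etale outside $\{0,1,\infty\}$. Its indices at these points satisfy $\lambda_x \leq d$, and the Riemann-Hurwitz formula reads
\begin{align} \label{ERH}
\lambda_0 + \lambda_1 + \lambda_\infty = 2d+1.
\end{align}
In particular, $\phi$ belongs to $\Cov_+$ if and only if $d<q$.

\begin{lemma} \label{Lrigid}
Up to an automorphism of the target, $\phi$ is determined by $(\lambda_0, \lambda_1, \lambda_\infty)$.
\end{lemma}

\begin{proof}
By (\ref{ERH}), the sum of any two of the indices exceeds $d$, so $0, 1, \infty$ have distinct images. Given $\phi_1$ and $\phi_2$ with the same indices, we may therefore arrange that $\phi_1(x) = \phi_2(x) \neq \infty$ for $x = 0, 1, \infty$. Counted with multiplicity, the function $\phi_1 - \phi_2$ has at least $2d+1$ zeros and at most $2d$ poles. Hence it is zero.
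\end{proof}

Regard $\phi$ as an element of $K$, and put
\[
V_\phi := C + C\phi.
\]
Let $x$ be any point, and let $e$ be the ramification index there; it is prime to $p$. The space $V_\phi$ contains $1$. It also contains $\phi - \phi(x)$, of order $e$, or, if $x$ is a pole, $\phi$, of order $-e$. Thus $V_\phi$ is $2$-dimensional and $\delta_x(V_\phi)$ is a translate of $\{0, e\}$. It follows that $V_\phi$ is admissible, with radius $\{\lambda_x/2, -\lambda_x/2\}$ at $x = 0, 1, \infty$. Replacing $\phi$ by a M\"obius transform $(a\phi + b)/(a'\phi + b')$ divides $V_\phi$ by $a'\phi + b'$. So we obtain a map
\[
\Upsilon : \Cov_+ \to \Op_{2, \msP}, \qquad \phi \mapsto [V_\phi].
\]
This is the map of \cite[\S\,6.1]{Wak2}, since the oper constructed there is generically $K^2$ with the line spanned by $(1, \phi)$.

\subsection{The coverings attached to an oper}
We now recover coverings from polynomial solutions.

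\begin{prop} \label{Pexist}
Let $V$ be an admissible $2$-dimensional subspace. For $x = 0, 1$, let $\lambda_x$ be an integer such that $0<\lambda_x<q$ and $\delta_x(V)$ is a translate of $\{0, \lambda_x\}$. Then there is $\phi \in \Cov_+$ with $[V_\phi] = [V]$ whose indices at $0$ and $1$ are $\lambda_0$ and $\lambda_1$.
\end{prop}

\begin{proof}
Put $\lambda_x := 1$ for $x \in k \setminus \{0,1\}$. By Lemma \ref{Lalmost}, after multiplying $V$ by a polynomial we may assume that
\begin{align} \label{Enorm}
\delta_x(V) = \{0, \lambda_x\} \quad \text{for all } x \in k.
\end{align}
Let $M := V \cap k[t]$. If $h \in V$ has denominator $b$ in lowest terms, then $b^q h \in M$. It follows that, for each $x \in k$, the set $M$ contains elements of orders $0$ and $\lambda_x$ at $x$. It also follows that the degrees of the nonzero elements of $M$ occupy exactly two classes modulo $q$, namely those in $-\delta_\infty(V)$. Choose $f, g \in M$ of least degree in these two classes, named so that $d := \deg f > \deg g$. Successive cancellation of leading terms gives
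\[
M = k[t^q] \cdot f + k[t^q] \cdot g.
\]
Put $\phi := f/g$. Then $V = Cf + Cg = g V_\phi$.

Let $x \in k$. Every element of $k[t^q]$ is congruent to a constant modulo $(t-x)^q$. Since $\lambda_x<q$, the pencil $kf + kg$, like $M$, contains elements of orders $0$ and $\lambda_x$ at $x$. Hence $f$ and $g$ have no common zero, $\phi$ has degree $d$, and its ramification index at $x$ is $\lambda_x$. Its index at $\infty$ is $\lambda_\infty := d - \deg g$. By regularity at the marked points, $\lambda_0, \lambda_1, \lambda_\infty$ are prime to $p$. So $\phi$ is separable, tamely ramified, and \'etale outside $\{0,1,\infty\}$, and (\ref{ERH}) becomes
\[
\lambda_0 + \lambda_1 = d + \deg g + 1.
\]

It remains to show that $d<q$. Suppose that $d \geq q$. Then $f$, $g$, and $t^q g$ are elements of $M$ with distinct degrees, all less than $\lambda_0 + \lambda_1$. Some nonzero $k$-linear combination $h$ of them vanishes at both $0$ and $1$. By (\ref{Enorm}), we have $\ord_x(h) \geq \lambda_x$ for $x = 0, 1$. Thus $\deg h \geq \lambda_0 + \lambda_1$, a contradiction.
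\end{proof}

\subsection{Correspondence between coverings and dormant $\mr{PGL}_2$-opers}
It remains to count the fibers of $\Upsilon$.

\begin{thm}[cf. Theorem \ref{TC}] \label{T3}
Every fiber of $\Upsilon : \Cov_+ \to \Op_{2, \msP}$ has exactly four elements, and exactly one of them lies in $\Cov$. Taking the indices of this element embeds $\Op_{2, \msP}$ into the finite set of triples $(\lambda_0, \lambda_1, \lambda_\infty)$ of odd integers, prime to $p$, such that
\[
0<\lambda_x<q, \qquad \lambda_0 + \lambda_1 + \lambda_\infty < 2q, \qquad |\lambda_0 - \lambda_1| < \lambda_\infty < \lambda_0 + \lambda_1.
\]
\end{thm}

\begin{proof}
Fix $[V] \in \Op_{2, \msP}$. For each marked point $x$, there are exactly two integers $\lambda$ with $0<\lambda<q$ such that $\delta_x(V)$ is a translate of $\{0, \lambda\}$. Their sum is $q$, so one is odd and the other is even.

If $\Upsilon(\phi) = [V]$, then the index $\lambda_x$ of $\phi$ is one of these two integers, because $\lambda_x \leq d<q$. The sum of the three indices is odd by (\ref{ERH}). Hence $(\lambda_0, \lambda_1)$ determines $\lambda_\infty$, and so determines $\phi$ by Lemma \ref{Lrigid}. By Proposition \ref{Pexist}, all four choices of $(\lambda_0, \lambda_1)$ occur. For exactly one of them $\lambda_0$ and $\lambda_1$ are both odd, and then $\lambda_\infty$ is odd as well. This proves the first assertion.

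The second assertion follows from Lemma \ref{Lrigid}, the formula (\ref{ERH}), and the inequalities $\lambda_x \leq d<q$.
\end{proof}

\begin{rema} \label{Rtwo}
The assumption that $p$ is odd is necessary. If $p=2$ and $N \geq 2$, then $t$ and $t^{q-1}$ are distinct elements of $\Cov$, with indices $(1,1,1)$ and $(q-1, 1, q-1)$. They define the same oper, because $V_t = t \cdot V_{t^{q-1}}$. Theorems \ref{TA} and \ref{TB} hold for every $p$.
\end{rema}

\begin{thebibliography}{Wak3}

\bibitem[Ber]{Ber}
P. Berthelot, $\mcD$-modules arithm\'etiques I. Op\'erateurs diff\'erentiels de niveau fini, {\it Ann. Sci. \'Ecole Norm. Sup.} (4) {\bf 29} (1996), 185--272.

\bibitem[ChKo]{ChKo}
R. C. Churchill and J. J. Kovacic, Cyclic vectors, in {\it Differential algebra and related topics}, World Scientific (2002), 191--218.

\bibitem[Cop]{Cop}
F. T. Cope, Formal solutions of irregular linear differential equations. Part II, {\it Amer. J. Math.} {\bf 58} (1936), 130--140.

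\bibitem[Hos1]{Hos1}
Y. Hoshi, A note on dormant opers of rank $p-1$ in characteristic $p$, {\it Nagoya Math. J.} {\bf 235} (2019), 115--126.

\bibitem[Hos2]{Hos2}
Y. Hoshi, Frobenius-projective structures on curves in positive characteristic, {\it Publ. Res. Inst. Math. Sci.} {\bf 56} (2020), 401--430.

\bibitem[LiOs]{LiOs}
F. Liu and B. Osserman, The irreducibility of certain pure-cycle Hurwitz spaces, {\it Amer. J. Math.} {\bf 130} (2008), 1687--1708.

\bibitem[Mzk]{Mzk}
S. Mochizuki, {\it Foundations of $p$-adic Teichm\"uller theory}, American Mathematical Society and International Press (1999).

\bibitem[Mon]{Mon}
C. Montagnon, {\it G\'en\'eralisation de la th\'eorie arithm\'etique des $\mcD$-modules \`a la g\'eom\'etrie logarithmique}, thesis, Universit\'e de Rennes I (2002).

\bibitem[Oss]{Oss}
B. Osserman, Rational functions with given ramification in characteristic $p$, {\it Compos. Math.} {\bf 142} (2006), 433--450; arXiv:math/0407445.

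\bibitem[StVo]{StVo}
K.-O. St\"ohr and J. F. Voloch, Weierstrass points and curves over finite fields, {\it Proc. London Math. Soc.} (3) {\bf 52} (1986), 1--19.

\bibitem[Wak1]{Wak1}
Y. Wakabayashi, Duality for dormant opers, {\it J. Math. Sci. Univ. Tokyo} {\bf 24} (2017), 271--320; arXiv:1507.00624.

\bibitem[Wak2]{Wak2}
Y. Wakabayashi, Differential modules and dormant opers of higher level, arXiv:2201.11266v1 (2022).

\bibitem[Wak3]{Wak3}
Y. Wakabayashi, Arithmetic liftings and 2d TQFT for dormant opers of higher level, arXiv:2209.08528 (2022).

\end{thebibliography}

\end{document}
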